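# A uniform gap below the maximal Toledo invariant in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a uniform lattice of $\mathrm{PU}(n,1)$, with $n\ge 2$. The Toledo invariant of a representation $\Gamma\to\mathrm{PU}(p,q)$ has absolute value at most $p$, and Koziarz and Maubon classified the cases of equality. We prove that, for every rank $p$ and every $q\le np+n-2$, the value $p$ is isolated by a gap which does not depend on $\Gamma$. For arbitrary $q$, we show that the representations with invariant larger than $p-\frac12$ form compact components of the character variety, and that almost maximal ones admit an equivariant holomorphic map which is almost isometric outside a very small set. The gap also holds for ergodic measurable cocycles admitting a pluriharmonic family of finite energy.

## 1. Introduction

Let $\Gamma$ be a torsion-free uniform lattice of $G=\mathrm{PU}(n,1)$, and let $M=\Gamma\backslash\mathbb B$ be the associated ball quotient, with Kähler form $\omega$. Let $\mathcal X$ be the symmetric space of $\mathrm{PU}(p,q)$, where $1\le p\le q$. The *Toledo invariant* of a representation $\rho:\Gamma\to\mathrm{PU}(p,q)$ is
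$$
\mathrm t(\rho)=\frac{\int_M f^*\omega_{\mathcal X}\wedge\omega^{n-1}}{\int_M\omega^n},
$$
where $f:\mathbb B\to\mathcal X$ is any smooth equivariant map. With the normalizations of Section 2, the Milnor–Wood inequality of Burger and Iozzi [BI07] reads $|\mathrm t(\rho)|\le p$. We call $\rho$ *maximal* when equality holds.

For surface groups, maximal representations were described by Toledo [Tol89] and by Burger, Iozzi and Wienhard [BIW10]. Savini [Sav20] extended that description to measurable cocycles. For $n\ge2$ they are rigid. The case $p=1$ is due to Corlette [Cor88], after the local result of Goldman and Millson [GM87], and it was extended to non-uniform lattices in [BI08, KM08]. In higher rank, Pozzetti [Poz15] treated Zariski dense representations and Sarti and Savini [SS22] treated Zariski dense cocycles. Koziarz and Maubon [KM17] proved that a maximal representation of a uniform lattice requires $q\ge np$ and preserves a copy of the *standard embedding*
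$$
z\longmapsto(y\mapsto z\otimes y)\in\mathrm{Hom}(\mathbb C^p,\mathbb C^n\otimes\mathbb C^p)\subset\mathrm{Hom}(\mathbb C^p,\mathbb C^q).
$$
They also showed that no other classical Hermitian group receives maximal representations. Exceptional targets are treated in [ChM17].

These theorems concern the case of equality. For a fixed lattice the Toledo invariant takes finitely many values, but this gives no uniform control when the covolume grows. Indeed, a surface group of genus $g$ has representations into $\mathrm{PU}(1,1)$ with invariant $1-\frac1{2g-2}$. Our main result excludes this behaviour in higher dimension, whatever the rank of the target.

**Theorem 1.** *Let $n\ge2$ and $1\le p\le q\le np+n-2$. There exists $\varepsilon=\varepsilon(n,p,q)>0$ such that, for every torsion-free uniform lattice $\Gamma\le\mathrm{PU}(n,1)$ and every representation $\rho:\Gamma\to\mathrm{PU}(p,q)$, either $\rho$ is maximal or*
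$$
|\mathrm t(\rho)|\le p-\varepsilon .
$$

Thus, in this range, the conclusion of the Koziarz–Maubon theorem follows from an inequality which is independent of the lattice. The next result holds in every signature. If $f$ is holomorphic, the form $u=p\,\omega-f^*\omega_{\mathcal X}$ is semipositive. We write $|u|$ for its trace.

**Theorem 2.** *Let $n\ge2$ and $1\le p\le q$, and let $\Gamma$ be as above.*

1. *The conjugacy classes of reductive representations with $|\mathrm t(\rho)|>p-\frac12$ form a compact union of components of the character variety.*
2. *There exists $\varepsilon_0=\varepsilon_0(n,p,q)>0$ such that every reductive representation with $\mathrm t(\rho)>p-\varepsilon_0$ admits an equivariant holomorphic map $\mathbb B\to\mathcal X$.*
3. *For every $\delta>0$ there exists $C=C(n,p,q,\delta)$ such that every $\rho$-equivariant holomorphic map satisfies*
$$
\mathrm{vol}\{z\in M:|u|(z)\ge\delta\}\le C\,(p-\mathrm t(\rho))^n\,\mathrm{vol}(M).
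$$

Markov's inequality would give the exponent $1$ in (3). The gap comes from the improvement to the exponent $n$.

Both theorems are proved in a measurable setting. Let $\Gamma\le G$ be any lattice, $(\Omega,\mu)$ an ergodic standard Borel probability $\Gamma$-space, and $\sigma:\Gamma\times\Omega\to\mathrm{PU}(p,q)$ a measurable cocycle. A *pluriharmonic family* for $\sigma$ is a measurable map $F:\mathbb B\times\Omega\to\mathcal X$ with pluriharmonic slices such that $F(gz,gs)=\sigma(g,s)F(z,s)$ for $g\in\Gamma$. Its energy and its Toledo invariant $\mathrm t(F)$ are defined by integrating over $\Gamma\backslash(\mathbb B\times\Omega)$.

**Theorem 3.** *Let $n,p,q,\varepsilon$ be as in Theorem 1, and let $F$ be a pluriharmonic family of finite energy. If $|\mathrm t(F)|>p-\varepsilon$, then almost every slice of $F$ is the standard embedding, up to an isometry of $\mathcal X$.*

The finite dimension of the target is essential. For $0<\tau<1$, the kernel $(1-\langle z,w\rangle)^\tau$ defines a representation of $G$ into $\mathrm{PU}(1,\infty)$ with Toledo invariant $\tau$ (see [Mon20]). We do not know whether Theorem 1 holds for finite $q\ge np+n-1$. For $p=1$ our range is that of Faran's linearity theorem for proper maps between balls [Far86]. The constants $\varepsilon$ and $\varepsilon_0$ come from compactness arguments and are not explicit.

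We use several earlier ideas. The study of the Higgs field on the projectivized tangent bundle comes from [KM17], on which the equality case of Proposition 3.5 is modelled. Where [KM17] uses Ratner's theorem, we use a quantitative statement about positive currents. The comparison of $u$ with Chern classes goes back to Cao and Mok [CM90] and to Koziarz and Mok [KMo10], for immersions and submersions between ball quotients. The further ingredients here are a local rigidity theorem in arbitrary rank (Theorem 4.2) and its combination with the Khovanskii–Teissier inequalities.

**Plan of the paper.** Section 2 recalls Higgs fields and introduces invariant random maps. In Section 3 we show that almost maximal maps are holomorphic. In Section 4 we study the form $u$ and prove the three theorems.

## 2. Preliminary definitions and results

### 2.1. Pluriharmonic maps and Higgs fields

Throughout, $n\ge2$ and $\omega=-i\partial\bar\partial\log(1-|z|^2)$. We write $T$ for the holomorphic tangent bundle of $\mathbb B$. Its metric $\langle\cdot,\cdot\rangle$ is linear in the first variable. We identify Hermitian forms on $T$ with real $(1,1)$-forms, so that the metric corresponds to $\omega$. The curvature of $T$ is
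$$
F_T(x,\bar l)\,y=-\langle x,l\rangle y-\langle y,l\rangle x. \tag{1}
$$
Norms of linear maps are Hilbert–Schmidt norms, and $\|\cdot\|$ is the operator norm.

The space $\mathcal X$ consists of the positive $p$-planes of $\mathbb C^{p,q}$. It is realized as the domain $\{Z\in\mathrm{Hom}(\mathbb C^p,\mathbb C^q):\|Z\|<1\}$. A smooth map $f:\mathbb B\to\mathcal X$ splits the trivial bundle $\mathbb C^{p,q}$ as $V\oplus W$, with ranks $p$ and $q$. Reversing the sign of the Hermitian form on $W$ gives a metric, and the trivial connection decomposes as $\nabla+\theta+\theta^*$. Here $\nabla$ is unitary and preserves the splitting, while $\theta=\beta+\gamma$ is a $(1,0)$-form with components $\beta:V\to W$ and $\gamma:W\to V$.

We call $f$ *pluriharmonic* if $\nabla^{0,1}\theta=0$ and $\theta\wedge\theta=0$. In that case $V,W,\beta,\gamma$ are holomorphic, the tensor $\nabla\theta$ is symmetric, and the operators $\theta(x)$ commute. The flatness of the trivial connection gives
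$$
F_V(x,\bar y)=\beta(y)^*\beta(x)-\gamma(x)\gamma(y)^*,\qquad F_W(x,\bar y)=\gamma(y)^*\gamma(x)-\beta(x)\beta(y)^*. \tag{2}
$$
We normalize $\omega_{\mathcal X}$ by $f^*\omega_{\mathcal X}=i\operatorname{tr}F_V$. The map $f$ is holomorphic exactly when $\gamma=0$, and then $\beta=df$.

A reductive representation of a uniform lattice admits an equivariant harmonic map [Cor88]. This map is pluriharmonic in the above sense [Sam86, Sim92].

### 2.2. Invariant random maps

Let $\mathcal P$ be the space of pluriharmonic maps $\mathbb B\to\mathcal X$ modulo $\mathrm{PU}(p,q)$, with the topology of local smooth convergence. The group $G$ acts on it by precomposition.

**Definition 2.1.** An *invariant random map* is a $G$-invariant Borel probability measure $m$ on $\mathcal P$. We write $\mathbb E$ for integration against $m$. We say that $m$ has *finite energy* if $\mathbb E|\theta|^2(0)<\infty$.

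A pluriharmonic family $F$ determines an invariant random map, namely the law of $F(\cdot,s)\circ g$ for $(g,s)\in\Gamma\backslash(G\times\Omega)$. It is ergodic because $\Omega$ is. Representations correspond to the case where $\Omega$ is a point.

Let $Y=\mathbb P(T)$ be the bundle of tangent lines, which is $G$-homogeneous. A measurable assignment $f\mapsto\alpha_f$ of forms or currents, on $\mathbb B$ or on $Y$, is *natural* if it depends only on the class of $f$ and satisfies $\alpha_{f\circ g}=g^*\alpha_f$. If the local mass of $\alpha$ is integrable, then $\mathbb E\alpha$ is an invariant current, hence a smooth invariant form. Moreover $\mathbb E$ commutes with $d$.

Invariant forms on $\mathbb B$ are closed, and invariant functions on $Y$ are constant. This gives a *Stokes formula*: $\mathbb E(d\alpha)=0$ for natural integrable forms on $\mathbb B$, and $\mathbb E(i\partial\bar\partial\varphi)=0$ for natural integrable functions on $Y$.

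For a natural form of top degree on $\mathbb B$, define $I(\alpha)$ by $\mathbb E\alpha=I(\alpha)\,\omega^n$. If $m$ has finite energy, its Toledo invariant is
$$
\mathrm t(m)=I(f^*\omega_{\mathcal X}\wedge\omega^{n-1})=\mathbb E\big(|\beta(\xi)|^2-|\gamma(\xi)|^2\big),
$$
where $\xi\in T$ is any unit vector. This agrees with the definitions in the introduction. Complex conjugation of $\mathcal X$ reverses the sign of $\mathrm t$, so it suffices to consider positive values.

### 2.3. The defect of a holomorphic map

Let $\mathcal H\subset\mathcal P$ be the set of holomorphic maps. It is compact by Montel's theorem, since we can arrange $f(0)=0$. For $f\in\mathcal H$ put
$$
S=\nabla\beta,\qquad U(x,y)=\langle x,y\rangle\mathrm{Id}_V-\beta(y)^*\beta(x),\qquad u=\operatorname{tr}U=p\,\omega-f^*\omega_{\mathcal X}.
$$
The form $u$ is closed. Commuting derivatives and using (1) and (2), we get
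$$
(\nabla_{\bar l}S)(x,y)=-\beta(x)U(y,l)-\beta(y)U(x,l). \tag{3}
$$
Differentiating the definition of $u$, we get
$$
(\nabla_l u)(x,y)=-\operatorname{tr}\big(\beta(y)^*S(l,x)\big),\qquad(\nabla_{\bar l}u)(x,y)=-\operatorname{tr}\big(S(l,y)^*\beta(x)\big). \tag{4}
$$

**Lemma 2.2.** *Let $f$ be holomorphic.*

1. *We have $U(x,x)\ge0$ for every $x$.*
2. *If $k,k'\in\ker u$, then $U(k,\cdot)=U(\cdot,k)=0$ and $S(k,k')=0$.*
3. *Where $|u|<\frac12$, the map $\beta:T\otimes V\to W$ is injective.*
4. *If $u\equiv0$, then $f$ is the standard embedding, up to $\mathrm{PU}(p,q)$.*

*Proof.* We work at the origin with $f(0)=0$, where $\beta$ and $S$ are the first and second derivatives of $f$. For a unit vector $x$, the Schwarz lemma gives $\|f(\zeta x)/\zeta\|\le1$ on the unit disc. This proves (1).

For each $y\in V$, the Hermitian form $\langle U(\cdot,\cdot)y,y\rangle$ is therefore semipositive. If $k\in\ker u$, then $U(k,k)=0$, and Cauchy–Schwarz gives $U(k,\cdot)=U(\cdot,k)=0$. If moreover $k$ and $y$ are unit vectors, the norm of $f(\zeta k)y/\zeta$ is maximal at $\zeta=0$. Hence $f(\zeta k)=\zeta\beta(k)$ and $S(k,k)=0$. Polarization gives (2). If $u=0$, the same formula shows that $f$ is linear with $\beta:T\otimes V\to W$ isometric, which is (4).

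For (3), take an orthonormal frame $(e_i)$ and put $u_i=u(e_i,e_i)$. The numerical radius of $U(e_i,e_j)$ is at most $\sqrt{u_iu_j}$, so its operator norm is at most $2\sqrt{u_iu_j}$. For $\psi=\sum e_i\otimes y_i$ we obtain
$$
|\psi|^2-|\beta\psi|^2=\sum_{i,j}\langle U(e_i,e_j)y_i,y_j\rangle\le2|u|\,|\psi|^2.\qquad\square
$$

A natural form on $\mathbb B$ is *tame* if it is smooth and depends continuously on $f\in\mathcal H$ in the smooth topology. By compactness, each of its covariant derivatives is uniformly bounded. For an invariant random map supported on $\mathcal H$, put
$$
s_k=I(u^k\wedge\omega^{n-k})\ge0,
$$
so that $s_0=1$ and $s_1=p-\mathrm t(m)$.

For a compact quotient, the next lemma follows from the Khovanskii–Teissier inequalities [Gro90]. We adapt the classical proof to invariant measures.

**Lemma 2.3.** *If $m$ is ergodic and supported on $\mathcal H$, then $s_{k+1}\le s_1s_k$ for $0\le k<n$.*

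*Proof.* Fix $\lambda>0$ and $1\le k\le n-1$. Put
$$
\omega_1=u+\lambda\omega,\qquad\Lambda=\omega_1^{k-1}\wedge\omega^{n-k-1},\qquad\Psi=\omega_1\wedge\Lambda.
$$
The operator $P\varphi=(i\partial\bar\partial\varphi\wedge\Psi)/\omega^n$ is uniformly elliptic, with tame coefficients. We claim that the image of the tame real functions is $L^2(m)$-dense among the natural real $L^2$ functions of mean zero.

The image consists of functions of mean zero by Stokes. Let $h$ be a natural real $L^2$ function orthogonal to it. Test $h$ against
$$
\varphi_f(z)=\int_G\chi(f\circ g)\,\psi(g^{-1}z)\,dg,\qquad\chi\in C(\mathcal H),\ \psi\in C_c^\infty(\mathbb B).
$$
The invariance of $m$ gives $\mathbb E\big(\chi(f)\int_{\mathbb B}h_f\,i\partial\bar\partial\psi\wedge\Psi_f\big)=0$. Since $\Psi$ is closed, almost every $h_f$ is a weak solution of $Ph_f=0$. By interior elliptic estimates it is smooth, and its derivatives at the origin lie in $L^2(m)$. Stokes applied to $ih\bar\partial h\wedge\Psi$ gives $dh=0$. By ergodicity $h$ is constant, which proves the claim.

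Choose $c$ such that $\alpha=\omega-c\,\omega_1$ satisfies $I(\alpha\wedge\Psi)=0$, and put $\alpha_\varphi=\alpha+i\partial\bar\partial\varphi$. Alexandrov's inequality for mixed discriminants states that, pointwise,
$$
\Big(\frac{\alpha_\varphi\wedge\Psi}{\omega^n}\Big)^2\ge\frac{\alpha_\varphi^2\wedge\Lambda}{\omega^n}\cdot\frac{\omega_1^2\wedge\Lambda}{\omega^n}.
$$
The last factor is at least $\lambda^{k+1}$. By Stokes,
$$
I(\alpha^2\wedge\Lambda)=I(\alpha_\varphi^2\wedge\Lambda)\le\lambda^{-k-1}\,\mathbb E\big(\alpha_\varphi\wedge\Psi/\omega^n\big)^2.
$$
The right-hand side can be made arbitrarily small, so $I(\alpha^2\wedge\Lambda)\le0$.

Expanding this inequality shows that the positive numbers $a_k=I(\omega_1^k\wedge\omega^{n-k})$ satisfy $a_{k-1}a_{k+1}\le a_k^2$. Since $a_0=1$, we get $a_{k+1}\le a_1a_k$. Now let $\lambda\to0$. $\square$

## 3. Almost maximal maps are holomorphic

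### 3.1. The degeneracy divisor

Let $\pi:Y\to\mathbb B$ be the projection. Let $\mathbf h$ be the curvature form $iF$ of $\mathcal O(1)$, the dual of the tautological line bundle.

Let $\xi\in T$ be a unit vector. The tangent space of $Y$ at $[\xi]$ is the sum of three pieces: the horizontal lift of $\mathbb C\xi$, the horizontal lift of $\xi^\perp$, and the vertical space. On unit vectors of these pieces, $\pi^*\omega$ takes the values $1,1,0$. By (1), $\mathbf h$ takes the values $2,1,1$. We denote the horizontal lift of $\xi$ again by $\xi$.

**Lemma 3.1.** *Every closed semipositive $G$-invariant $(1,1)$-form on $Y$ can be written as $\Phi=a\,\mathbf h+b\,\pi^*\omega$, and it satisfies $\Phi(\xi,\xi)\ge a$.*

*Proof.* The isotropy group of $Y$ is $\mathrm U(1)\times\mathrm U(n-1)$. Since $G$ is semisimple, closed invariant $2$-forms correspond to central elements of the isotropy algebra. They form a space of dimension two, spanned by $\mathbf h$ and $\pi^*\omega$. Semipositivity on the second piece, which is nonzero because $n\ge2$, gives $a+b\ge0$. Hence $\Phi(\xi,\xi)=2a+b\ge a$. $\square$

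Let $m$ be ergodic, of finite energy, with $\mathrm t(m)>0$. The generic rank $r$ of $\beta(\xi)$ is almost surely constant, and $1\le r\le p$. The tensor $s=\bigwedge^r\beta(\xi)$ is a nonzero holomorphic section of the bundle
$$
\mathcal O(r)\otimes\pi^*\mathrm{Hom}\big(\textstyle\bigwedge^rV,\bigwedge^rW\big)
$$
over $Y$. Let $D$ be the divisorial part of its zero locus, counted with multiplicities. Let $d\ge0$ be the degree of $D$ on a generic fibre of $\pi$. This integer is also almost surely constant. Finally, let $\Pi_\xi$ be the orthogonal projection onto the image of $\beta(\xi)$.

**Proposition 3.2.** *We have*
$$
d+\mathbb E\,|\gamma(\xi)(1-\Pi_\xi)|^2\le2\,(r-\mathrm t(m)).
$$

*Proof.* Let $F$ be the curvature of the bundle above, and put $\kappa=\langle iFs,s\rangle/|s|^2$. This form is bounded by a constant multiple of $1+|\theta|^2$. For $\lambda>0$, Cauchy–Schwarz shows that
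$$
\mathcal T_\lambda=i\partial\bar\partial\log(\lambda+|s|^2)+\frac{|s|^2}{\lambda+|s|^2}\,\kappa\ \ge0 .
$$
As $\lambda\to0$, these forms converge weakly to $i\partial\bar\partial\log|s|^2+\kappa$. By the Poincaré–Lelong formula, this current dominates $2\pi[D]$.

The function $\log(\lambda+|s|^2)$ is integrable, because the energy is finite. By Stokes and dominated convergence, $\mathbb E\mathcal T_\lambda\to\mathbb E\kappa$. Fatou's lemma then gives
$$
\mathbb E(2\pi[D])\le\mathbb E\kappa .
$$
In particular, the left-hand side is a closed semipositive invariant form. Its coefficient $a$ in Lemma 3.1 equals $d$. To see this, pair it with $\pi^*(\chi\,\omega^n)\wedge\mathbf h^{n-2}$, where $\chi$ is a test function on $\mathbb B$, and integrate along the fibres. Hence $d\le\mathbb E\,\kappa(\xi,\xi)$.

It remains to compute $\kappa(\xi,\xi)$. Write $\beta,\gamma,\Pi$ for $\beta(\xi),\gamma(\xi),\Pi_\xi$, and let $\Pi'$ be the orthogonal projection onto $(\ker\beta)^\perp$. Since $s$ is decomposable, (2) gives
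$$
\begin{aligned}
\kappa(\xi,\xi)&=2r+\operatorname{tr}\big(\Pi F_W(\xi,\bar\xi)\big)-\operatorname{tr}\big(\Pi'F_V(\xi,\bar\xi)\big)\\
&=2r-2|\beta|^2+|\gamma\Pi|^2+|\Pi'\gamma|^2\\
&\le2r-2\big(|\beta|^2-|\gamma|^2\big)-|\gamma(1-\Pi)|^2 .
\end{aligned}
$$
Taking means proves the statement. $\square$

### 3.2. Nilpotency and holomorphicity

**Lemma 3.3.** *Suppose that, at some point $z$, the map $\beta(\xi)$ is injective for all $\xi$ outside an algebraic cone $Z\subset T_z$ of codimension at least two. Then $\bigcap_{\xi\notin Z}\operatorname{Im}\beta(\xi)=0$, and $\theta(x)$ is nilpotent for every $x\in T_z$.*

*Proof.* Let $w$ lie in the intersection. The map $\xi\mapsto\beta(\xi)^{-1}w$ is holomorphic outside $Z$ and homogeneous of degree $-1$. It extends holomorphically across $Z$, which contains the origin. Hence it vanishes, and $w=0$.

Fix $x$. For large $k$, the image of $\theta(x)^{2k}$ is a subspace $V'\oplus W'$ on which $\theta(x)$ is invertible. Every $\theta(\xi)$ commutes with $\theta(x)$, so it preserves this subspace, and it is invertible there for generic $\xi$. Thus $W'\subset\operatorname{Im}\beta(\xi)$ for generic $\xi$, and by continuity for all $\xi\notin Z$. It follows that $W'=0$ and $V'=\gamma(x)W'=0$. $\square$

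Let $\mathcal N\subset\mathcal P$ be the closed set of maps for which all the operators $\theta(x)$, at all points, are nilpotent.

**Proposition 3.4.** *The maps in $\mathcal N$ are uniformly Lipschitz, and $\mathcal N$ is compact. If $m$ is ergodic, of finite energy, and $\mathrm t(m)>p-\frac12$, then $r=p$, $d=0$ and $m(\mathcal N)=1$.*

*Proof.* The first assertion is the standard application of the Ahlfors lemma to Higgs fields (compare [Sim92]). Restrict to a complex geodesic with coordinate $\zeta$, and put $\vartheta=\theta(\partial_\zeta)$. Where $\vartheta\ne0$, equation (2) gives
$$
\partial_\zeta\partial_{\bar\zeta}\log|\vartheta|^2\ge|[\vartheta,\vartheta^*]|^2/|\vartheta|^2\ge c\,|\vartheta|^2 .
$$
Here $c=c(p,q)>0$ exists because a nonzero nilpotent matrix is never normal. The Ahlfors lemma bounds $|\theta|$ uniformly, and elliptic regularity gives compactness.

If $\mathrm t(m)>p-\frac12$, Proposition 3.2 forces $r=p$ and $d<1$. Therefore, for almost every $f$, the hypothesis of Lemma 3.3 holds at a generic point of $\mathbb B$. Nilpotency extends to all points by continuity. $\square$

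**Proposition 3.5.** *Every ergodic invariant random map of finite energy satisfies $\mathrm t(m)\le p$, with equality only if almost every map is standard. Moreover, there exists $\varepsilon_0=\varepsilon_0(n,p,q)>0$ such that $\mathrm t(m)>p-\varepsilon_0$ implies $q\ge np$ and $m(\mathcal H)=1$.*

*Proof.* The inequality follows from Proposition 3.2. Suppose that equality holds. Then $r=p$, $d=0$, and almost surely $\gamma(\xi)^*V\subset\operatorname{Im}\beta(\xi)$ for generic $\xi$. For $y\in V$ and a basis $y_1,\dots,y_p$ of $V$, this means
$$
\gamma(\xi)^*y\wedge\beta(\xi)y_1\wedge\dots\wedge\beta(\xi)y_p=0 .
$$
The first factor is antilinear in $\xi$ and the others are linear. We may therefore replace $\xi$ in the first factor by an independent vector $x$. Thus $\gamma(x)^*y\in\operatorname{Im}\beta(\xi)$ whenever $\beta(\xi)$ is injective. Lemma 3.3 gives $\gamma=0$ at generic points, hence everywhere. Now $u\ge0$ and $s_1=0$, so $u\equiv0$ almost surely. Lemma 2.2(4) applies.

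For the second assertion, let $\mathcal U\subset\mathcal P$ be the open set of maps such that $\beta:T\otimes V\to W$ is injective at the origin. If $\mathcal U$ is nonempty, then $q\ge np$. Every map in $\mathcal U$ is holomorphic. Indeed, the commutation relation gives
$$
\beta\big(x\otimes\gamma(y)w-y\otimes\gamma(x)w\big)=0 .
$$
Taking $x,y$ linearly independent shows that $\gamma=0$ near the origin, hence everywhere. By ergodicity, it is enough to prove that $m(\mathcal U)>0$ whenever $\mathrm t(m)$ is close to $p$.

Suppose instead that $\mathrm t(m_k)\to p$ and $m_k(\mathcal U)=0$. For large $k$ the measures $m_k$ are supported on the compact set $\mathcal N$. A weak limit $m$ is invariant and satisfies $\mathrm t(m)=p$ and $m(\mathcal U)=0$. Almost every ergodic component of $m$ has Toledo invariant $p$, so it is supported on the standard embedding. The latter belongs to $\mathcal U$, a contradiction. $\square$

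## 4. The gap below the maximal value

### 4.1. A local rigidity theorem

Let $f$ be holomorphic and let $e=\sum_i|\beta(e_i)|^2$ be its energy density. The form $u$ can be degenerate everywhere without being zero. We replace it by the tame closed form
$$
\Theta=(n+2)\,u+i\partial\bar\partial e,
$$
which also controls $S$.

**Lemma 4.1.** *We have $\Theta(x,x)\ge u(x,x)+\sum_i|S(x,e_i)|^2$.*

*Proof.* We may take $x=e_1$. Put $\beta_i=\beta(e_i)$. By (3),
$$
\partial_x\partial_{\bar x}e=\sum_i|S(x,e_i)|^2-\sum_i\operatorname{tr}\big(\beta_i^*\beta_1U(e_i,e_1)\big)-\sum_i\operatorname{tr}\big(\beta_i^*\beta_iU(e_1,e_1)\big).
$$
For $i>1$ we have $U(e_i,e_1)=-\beta_1^*\beta_i$, so the corresponding term of the second sum contributes $+|\beta_1^*\beta_i|^2$. Since $\|\beta_i\|\le1$, each of the remaining $n+1$ traces is at most $u(x,x)$. $\square$

**Theorem 4.2.** *Let $f:\mathbb B\to\mathcal X$ be holomorphic. If $\Theta^n$ vanishes on an open set, then $u$ vanishes on that set.*

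*Proof.* Otherwise, we restrict to a smaller open set where $u\neq0$ and both $u$ and $\Theta$ have constant rank. Put $K=\ker u$ and $Q=K^\perp$. Choose a smooth unit section $v$ of $\ker\Theta$. By Lemmas 4.1 and 2.2,
$$
U(v,\cdot)=U(\cdot,v)=0,\qquad S(v,\cdot)=0. \tag{5}
$$
In particular $\beta(v)^*\beta(x)=\langle x,v\rangle\mathrm{Id}_V$. Put
$$
\tau l=\nabla_{\bar l}v,\qquad b(x,y)=\operatorname{tr}\big(\beta(v)^*S(x,y)\big).
$$

*Step 1: the kernel $K$ is the line spanned by $v$.* Differentiate $S(v,x)=0$ and $u(v,y)=0$ along $\bar l$. By (3) and (4) we get
$$
S(\tau l,x)=\beta(v)U(x,l), \tag{6}
$$
$$
b(\tau l,x)=u(x,l),\qquad u(\tau l,y)=\overline{b(l,y)}. \tag{7}
$$
The second identity of (7) shows that $b(\cdot,K)=0$. The first one then shows that $\tau$ induces an injective, hence bijective, antilinear map $Q\to T/K$. Thus $T=\tau(Q)+K$.

By (6) and Lemma 2.2(2), it follows that $S(K,\cdot)=0$ and that all the operators $S(x,y)$ take values in $\beta(v)V$. Moreover $S\ne0$ by (7).

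Every unit section $k$ of $K$ now satisfies (5), so the same argument applies to $k$. If $k\perp v$, the subspaces $\beta(k)V$ and $\beta(v)V$ are orthogonal, which would force $S=0$. Hence $K=\mathbb Cv$, and $Q$ has rank $n-1\ge1$.

*Step 2: the subbundle $Q$ is holomorphic and $u|_Q$ is parallel.* Differentiating $u(v,y)=0$ along $l$ and using (4) and (5), we get $\nabla_lv\in K$. Therefore $Q$ is a holomorphic subbundle of $T$.

For $y\in Q$, the operator $\beta(y)^*$ vanishes on $\beta(v)V$. By (4) and Step 1, $\nabla u$ vanishes on $Q\times Q$. Since $u$ kills $K$, the form $u|_Q$ is parallel for the Chern connection of $Q$. In particular $\det(u|_Q)$, computed in an orthonormal frame, is a locally constant positive function. Taking determinants in the two identities (7) gives
$$
|\det(b|_Q)|=\det(u|_Q). \tag{8}
$$

*Step 3: a curvature contradiction.* Define a section $\tilde b$ of $\mathrm{Sym}^2Q^*\otimes T/Q$ by $\tilde b(x,y)=b(x,y)\,v \bmod Q$. We check that it is holomorphic. Let $x,y$ be holomorphic sections of $Q$. By (3) we have $\beta(v)^*(\nabla_{\bar l}S)(x,y)=0$. By (5) and Step 2 we have $\nabla_l(\beta(v))=\langle\nabla_lv,v\rangle\beta(v)$. Hence
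$$
\partial_{\bar l}\,b(x,y)=\langle v,\nabla_lv\rangle\,b(x,y)=-\langle\nabla_{\bar l}v,v\rangle\,b(x,y),
$$
which says exactly that $\nabla_{\bar l}(b(x,y)v)\in Q$.

By (8), $\det\tilde b$ is a holomorphic section, of locally constant nonzero norm, of
$$
(\det Q)^{-2}\otimes(T/Q)^{n-1}=(\det T)^{-2}\otimes(T/Q)^{n+1}.
$$
So this line bundle is flat. By (1), the curvature of $\det T$ is $-(n+1)\omega$. Hence the curvature of $T/Q$ is $-2\omega$.

On the other hand, curvature increases in holomorphic quotients. For a unit vector $x\in Q$, equation (1) gives
$$
F_{T/Q}(x,\bar x)\ge\langle F_T(x,\bar x)v,v\rangle=-1 .
$$
This is a contradiction. $\square$

### 4.2. Two estimates for the set of large defect

For $\delta>0$, let $Z_\delta\subset\mathcal H$ be the compact set of maps with $|u|(0)\ge\delta$.

**Proposition 4.3.** *There exists $C_1=C_1(n,p,q,\delta)$ such that $m(Z_\delta)\le C_1s_n$ for every invariant random map supported on $\mathcal H$.*

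*Proof.* Fix a relatively compact ball $\mathbb B'\subset\mathbb B$ centred at the origin. The function $f\mapsto\int_{\mathbb B'}\Theta_f^n$ is continuous and nonnegative on $\mathcal H$. By Theorem 4.2 it is positive on $Z_\delta$, so it is bounded below there by a positive constant. By Stokes, its mean is $(n+2)^ns_n\int_{\mathbb B'}\omega^n$. $\square$

The opposite estimate comes from localizing a Chern class on the set where the defect is large.

**Proposition 4.4.** *Suppose that $j=q-np+1$ satisfies $1\le j\le n$. There exists $C_2=C_2(n,p,q)$ such that $s_j\le C_2\,m(Z_{1/4})$ for every invariant random map supported on $\mathcal H$.*

*Proof.* We write $c(\cdot)$ for total Chern forms, and $\equiv$ for equality up to the differential of a tame form. All the connections below are equivariant for $\mathrm{SU}(n,1)\times\mathrm{SU}(p,q)$ and depend continuously on $f$. Hence their Chern forms, and the transgression forms between any two of them on the same bundle, are tame.

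*Localization.* Where $|u|<\frac12$, Lemma 2.2(3) gives an orthogonal splitting $W=\beta(T\otimes V)\oplus N$, with $N$ of rank $j-1$. On this set define a connection $\nabla'$ on $W$ as follows. On the first summand, transport the connection of $T\otimes V$ by $\beta$. On $N$, use the projection of $\nabla$.

Let $\chi$ be a smooth function of $|u|$ which equals $1$ for $|u|\le\frac14$ and $0$ for $|u|\ge\frac13$. Put $\nabla''=\chi\nabla'+(1-\chi)\nabla$. Let $\eta$ be the component of degree $2j$ of
$$
c(W,\nabla'')\,c(T\otimes V)^{-1}.
$$
Where $|u|<\frac14$ we have $\eta=c_j(N)=0$. Since $\eta$ is tame, it is uniformly bounded. Therefore
$$
|I(\eta\wedge\omega^{n-j})|\le C(n,p,q)\,m(Z_{1/4}). \tag{9}
$$

*Computation of the class.* Let $L\subset\mathbb B\times\mathbb C^{n+1}$ be the tautological line bundle, whose curvature form is $\omega$, and put $A=V\otimes L^{-1}$. By (2), the curvature of $A$ is $-U$. Since $L\oplus(L\otimes T)$ is the trivial bundle $\mathbb C^{n+1}$, we have
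$$
V\oplus(T\otimes V)=A\otimes\mathbb C^{n+1}.
$$
Thus $c(V)\,c(T\otimes V)\equiv c(A)^{n+1}$. Since $V\oplus W$ is trivial, we also have $c(V)\,c(W)\equiv1$. Consequently
$$
c(W,\nabla'')\,c(T\otimes V)^{-1}\equiv c(A)^{-(n+1)}=\det(1-R)^{-(n+1)},
$$
where $R$ is the $\mathrm{End}(V)$-valued $(1,1)$-form associated with $U/2\pi$.

*Positivity.* Let $y_0,\dots,y_n$ be independent standard complex Gaussian vectors in a fibre of $V$, and write $\mathrm{Av}$ for the average over them. The Gaussian formula for the determinant gives an identity of formal power series in the commuting entries of $R$:
$$
\det(1-R)^{-(n+1)}=\mathrm{Av}\,\exp\Big(\sum_{a=0}^n\langle Ry_a,y_a\rangle\Big).
$$
By Lemma 2.2(1), each $\langle Ry_a,y_a\rangle$ is a semipositive $(1,1)$-form, and its average is $u/2\pi$. In degree $2j$, every term of the expansion is therefore nonnegative after wedging with $\omega^{n-j}$. Keeping only the products with distinct indices, and using Stokes, we get
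$$
I(\eta\wedge\omega^{n-j})\ge\binom{n+1}{j}(2\pi)^{-j}s_j .
$$
Together with (9), this proves the statement. $\square$

### 4.3. Proof of the main theorems

*Proof of Theorem 3.* Let $m$ be the ergodic invariant random map associated with $F$. After complex conjugation we may assume $\mathrm t(m)>p-\varepsilon$. We require $\varepsilon\le\min(\varepsilon_0,1)$.

If $q<np$, Proposition 3.5 shows that this situation cannot occur. Otherwise, the same proposition shows that $m$ is supported on $\mathcal H$, and the hypothesis on $q$ gives
$$
1\le j=q-np+1\le n-1 .
$$
Apply in turn Proposition 4.4, Proposition 4.3 with $\delta=\frac14$, and Lemma 2.3. We obtain
$$
s_j\le C_2\,m(Z_{1/4})\le C_1C_2\,s_n\le C_1C_2\,s_1^{\,n-j}\,s_j .
$$
Here $s_1=p-\mathrm t(m)<\varepsilon$ and $n-j\ge1$. If we also require $C_1C_2\,\varepsilon<1$, it follows that $s_j=0$. By Lemma 2.3, $s_n=0$.

Proposition 4.3 now gives $m(Z_\delta)=0$ for every $\delta>0$. By invariance, $u\equiv0$ almost surely. Lemma 2.2(4) concludes the proof. The constant $\varepsilon$ depends only on $n,p,q$. $\square$

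*Proof of Theorem 1.* The Toledo invariant is locally constant on $\mathrm{Hom}(\Gamma,\mathrm{PU}(p,q))$, and the closure of every conjugacy class contains a reductive representation. We may therefore assume that $\rho$ is reductive. It then admits an equivariant pluriharmonic map, which has finite energy because $M$ is compact. If $|\mathrm t(\rho)|>p-\varepsilon$, Theorem 3, with $\Omega$ a point, shows that this map is standard up to an isometry. Hence $|\mathrm t(\rho)|=p$. $\square$

*Proof of Theorem 2.* If $\rho$ is reductive and $|\mathrm t(\rho)|>p-\frac12$, Proposition 3.4 shows that its harmonic map is Lipschitz, with a constant depending only on $n,p,q$. After conjugation, this map sends the origin to the origin. The images of a finite generating set of $\Gamma$ then lie in a fixed compact set. The condition on $\mathrm t$ is open and closed, so (1) follows.

Assertion (2) is Proposition 3.5. Finally, Proposition 4.3 and Lemma 2.3 give
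$$
m(Z_\delta)\le C_1s_n\le C_1\,(p-\mathrm t(\rho))^n,
$$
which is (3). $\square$
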